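\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Maps}{\operatorname{Maps}}
\newcommand{\FEt}{\operatorname{FEt}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
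\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\pg}{(\varphi,\Gamma)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem*{theoc}{Theorem C}
\newtheorem*{theorec}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Non-analytic $(\varphi,\Gamma)$-modules over the character variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite extension of $\Qp$. Berger, Schneider, and Xie showed that the Lubin-Tate disk and the character variety of $o_L$ have equivalent categories of $L$-analytic $\pg$-modules over their Robba rings. We compare the categories of \emph{all} $\pg$-modules, with coefficients in any complete field $L \subseteq K \subseteq \Cp$. They differ by a twist, which is given by explicit cyclic algebras. For $L \neq \Qp$ we prove that they are equivalent as $K$-linear tensor categories if and only if $p^\infty$ divides $[K:L]$. For $K/L$ finite we show that every $\pg$-module over the Robba ring of the character variety is free, and we describe the \'etale ones in terms of Galois representations.
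\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $L$ be a finite extension of $\Qp$ and let $\Gamma := o_L^\times$. Two curves over $L$ carry a theory of $\pg$-modules. One is the open unit disk $\fB$, on which $o_L \setminus \{0\}$ acts through a Lubin-Tate group. The other is the variety $\fX$ of locally $L$-analytic characters of $o_L$. By \cite{ST} they become isomorphic over $\Cp$. For a complete field $L \subseteq K \subseteq \Cp$, the Robba rings $\RR_K(\fB)$ and $\RR_K(\fX)$ are therefore the rings of invariants for two actions of $G_K$ on a single ring $\RR$. These actions differ by the character $\tau = \chi_{cyc}\chi_{LT}^{-1} : G_L \to \Gamma$. If $M$ is a $\pg$-module over $\RR_K(\fB)$, then twisting by $\tau^{-1}$ gives an action $*$ of $G_K$ on $M_{\Cp} := \RR \otimes M$, whose invariants form an $\RR_K(\fX)$-module. The main result of Berger, Schneider, and Xie is as follows (\cite{BSX} Theorems A and B; part (ii) relies on \cite{Ber}).

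\begin{theorec}
Suppose that $L/\Qp$ is Galois.

(i) The functor $M \mapsto M_{\Cp}^{G_L,*}$ is an equivalence from $L$-analytic $\pg$-modules over $\RR_L(\fB)$ to $L$-analytic $\pg$-modules over $\RR_L(\fX)$.

(ii) The \'etale objects of the latter category correspond to the $L$-analytic representations of $G_L$.
\end{theorec}

Here $M$ is $L$-analytic if the derived action $\nabla : L = \Lie(\Gamma) \to \End_K(M)$ is $L$-linear. For $L \neq \Qp$ this excludes most modules, already in rank one. Over $\fB$ the general \'etale modules are understood: they correspond to the overconvergent representations (\cite{FX}), which are described in \cite{BF}. Over $\fX$ we know of no earlier classification beyond the analytic case.

The natural question is whether the analyticity hypothesis can be dropped. The answer is governed by one operator. Let $(t_i)$ be a $\Qp$-basis of $L$, with dual basis $(t_i^*)$ for the trace form, and put
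\[ \Theta := \nabla(1) - \sum_i t_i \nabla(t_i^*) \ . \]
This is the sum of the derivatives in the directions of the embeddings $\sigma \neq \id$ of $L$. It is an endomorphism of every $\pg$-module, it is algebraic over $K$, and it vanishes on $L$-analytic modules. Let $K_n$ be the layers of the cyclotomic $\Zp$-extension of $K$. By a \emph{twisted} $\pg$-module over $\RR_K(\fB)$ we mean a $\pg$-module over some $\RR_{K_n}(\fB)$ together with a semilinear action of $G_K$ under which each $g \in G_{K_n}$ acts as $\chi_{cyc}(g)^\Theta$, and not as the identity (Def.\ \ref{def:twisted}).

Each module decomposes according to the eigenvalues of $\Theta$. For a closed point $x$ of the affine line over $K$, we say that a module has \emph{weight} $x$ if all these eigenvalues are conjugate to $x$. The field $K(x)$ acts on such modules through the semisimple part of $\Theta$. In section \ref{sec:cyclic} we define a cyclic algebra $\Delta_x$ over $K(x)$.

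\begin{theoa}
(i) The category of all $\pg$-modules over $\RR_K(\fX)$ is canonically equivalent to the category of twisted $\pg$-modules over $\RR_K(\fB)$. The equivalence is exact and commutes with tensor products and with scalar extension to $\RR$.

(ii) The modules of weight $x$ over $\RR_K(\fX)$ correspond to the modules of weight $x$ over $\RR_K(\fB)$ equipped with an action of the $K(x)$-algebra $\Delta_x$. If $K/L$ is finite, then $\Delta_x$ has invariant $-\Tr_{K(x)/\Qp}(x) \in \Qp/\Zp$.

(iii) The functor $M \mapsto M_{\Cp}^{G_K,*}$ is an equivalence between the subcategories on which $\Theta = 0$. If $K/L$ is finite and $\Theta \neq 0$ on $M$, then $M_{\Cp}^{G_K,*}$ does not generate $M_{\Cp}$.
\end{theoa}

Part (iii) leaves open the possibility that some other functor removes the twist. We determine exactly when this happens.

\begin{theob}
Suppose that $L \neq \Qp$. The following are equivalent.

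(i) The supernatural degree $[K:L]$ is divisible by $p^\infty$.

(ii) The equivalence of Theorem A(iii) extends to a $K$-linear tensor equivalence between all $\pg$-modules over $\RR_K(\fB)$ and all $\pg$-modules over $\RR_K(\fX)$, which commutes with scalar extension to $\RR$.

(iii) There exists some $K$-linear tensor equivalence between these two categories.

(iv) For each $\pg$-module $M$ over $\RR_K(\fB)$ there is a $\pg$-module $N$ over $\RR_K(\fX)$ with $N_{\Cp} \cong M_{\Cp}$.
\end{theob}

Thus analyticity can be dropped over the completed maximal unramified extension of $L$, and over no finite extension of $L$. Over finite extensions the counterpart of the second half of the theorem of \cite{BSX} takes the following form.

\begin{theoc}
Suppose that $K/L$ is finite.

(i) Every $\pg$-module over $\RR_K(\fX)$ is free. Those of rank one are classified by the continuous characters $L^\times \to K^\times$.

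(ii) The category of \'etale $\pg$-modules of weight $x$ over $\RR_K(\fX)$ is equivalent to the category of overconvergent $K$-linear representations of $G_L$ of weight $x$ with an action of $\Delta_x$. There is a bijection $V \mapsto N_V$ from irreducible overconvergent representations to simple \'etale modules. The division algebras $\End(V)$ and $\End(N_V)$ have the same center $Z$, and
\[ \inv_Z \End(N_V) = \inv_Z \End(V) + \Tr_{Z/\Qp}(\Theta_V) \ . \]

(iii) If $L \neq \Qp$, there is no fully faithful $K$-linear tensor functor from the \'etale $\pg$-modules over $\RR_K(\fX)$ to the finite dimensional $K$-linear representations of any group.
\end{theoc}

The proof of Theorem A does not use the theorem of \cite{BSX}, nor the Colmez-Sen-Tate method on which it rests. On each closed annulus we write down an operator which conjugates one Galois action into the other on an open subgroup. It is built from logarithms of Hodge-Tate periods and their algebraic approximations, a device taken from \cite{BC} \S4. The idea of correcting a group action by exponentials of Lie algebra operators occurs in \cite{BF} \S1.3. The algebras $\Delta_x$ come from the classification of $\Cp$-representations by Sen \cite{Sen} and Fontaine (\cite{Fon} \S2). To exclude arbitrary tensor equivalences we show that they are rigid on finite \'etale algebras, because $G_L$ has trivial center.

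\subsection*{Notations and preliminaries}

We put $d := [L:\Qp]$, fix a prime element $\pi$ of $L$, and let $q$ be the cardinality of the residue field. We do not assume that $L/\Qp$ is Galois. The results we take from \cite{BSX} lie in its \S\S1--2, where that hypothesis plays no role; we use the numbering of the first arXiv version.

The field $K$ is complete with $L \subseteq K \subseteq \Cp$, and $\Kb$ is its algebraic closure in $\Cp$. The group $G_K$ is a closed subgroup of $G_L$. By the Ax-Sen-Tate theorem $K = \Cp^{G_K}$ is the completion of $K \cap \overline{L}$. We put $[K:L] := [G_L:G_K]$.

We write $\chi := \chi_{cyc}$ and $\ell := \log \circ \chi : G_L \to 2p\Zp$. Let $G_n := \{ g \in G_K : \ell(g) \in p^n \ell(G_K)\}$ and $K_n := \Cp^{G_n}$. Then $K_n/K$ is cyclic of degree $p^n$, unless $\ell(G_K) = 0$, in which case $K_n = K$.

Tensor functors are understood to be symmetric. We view $\Qp/\Zp$ as the $p$-primary part of $\QQ/\ZZ$. Reciprocity maps send prime elements to arithmetic Frobenius elements.

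\section{The operator $\Theta$ and descent from $\Cp$}

\subsection{$\pg$-modules over $\fB$ and $\fX$}

Let $\fS$ be either $\fB$ or $\fX$. A $\pg$-module over $\RR_K(\fS)$ is a finitely generated projective module with a continuous semilinear action of $o_L \setminus \{0\}$, such that the action $\varphi$ of $\pi$ has bijective linearization. These form a rigid $K$-linear tensor category $\Mod(\RR_K(\fS))$.

We use the isomorphism $\kappa : \fB_{/\Cp} \cong \fX_{/\Cp}$ of \cite{ST} to identify $\RR := \RR_{\Cp}(\fB) = \RR_{\Cp}(\fX)$. An element $g \in G_L$ acts on $\RR_{\Cp}(\fS)$ through the scalars by an automorphism $g_{\fS}$ which commutes with $\varphi$ and $\Gamma$. We have $g_{\fX} = \tau(g)^{-1} g_{\fB}$.

\begin{fact}\label{facts}
The following is proved in \cite{BSX}.
\begin{itemize}
\item[i.] $\RR_K(\fS)$ is the ring of invariants of the $g_{\fS}$, for $g \in G_K$. It is closed in $\RR$ and has the induced topology. We have $\RR_{K'}(\fS) = K' \widehat{\otimes}_{K,\iota} \RR_K(\fS)$ for complete $K' \supseteq K$ \textup{(2.1.7, 2.1.8)}.
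\item[ii.] We have $\RR_K(\fS) = \bigcup_j \OO_K(\fS \setminus \fS_j)$ for certain affinoids $\fS_j$. The spaces $\fB \setminus \fB_j$ and $\fX \setminus \fX_j$ are quasi-Stein with respect to increasing sequences of $\Gamma$-stable affinoids $\fA$ and $\fY$ which are matched by $\kappa$, the $\fA$ being annuli. The two rings of $G_K$-invariants in $\OO_{\Cp}(\fA) = \OO_{\Cp}(\fY)$ are $\OO_K(\fA)$ and $\OO_K(\fY)$. Vector bundles on $(\fS \setminus \fS_j)_{/K}$ correspond to finitely generated projective $\OO_K(\fS \setminus \fS_j)$-modules \textup{(1.1.12, 1.1.13, 1.3.2, 1.3.4, 2.1.1)}.
\item[iii.] Any $M$ in $\Mod(\RR_K(\fS))$ is the scalar extension of a $\Gamma$-stable finitely generated projective $\OO_K(\fS \setminus \fS_j)$-module $M_j$, for large $j$. The action of $\Gamma$ on $M_j$ and on $M$ is differentiable. On the Banach module of sections of $M_j$ over an affinoid as in ii., the derivatives $\nabla(a)$, for $a \in L$, are commuting bounded operators, and $\gamma = \exp \nabla(\log \gamma)$ for $\gamma$ near $1$. On the rings themselves $\nabla(a) = a \nabla(1)$, and $\nabla(1)$ is a nonzero multiple of the derivative in the coordinate of $\fB$ \textup{(\S2.3, 2.4.5, 2.4.6)}.
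\end{itemize}
\end{fact}

We call a pair $(\fA,\fY)$ as in ii.\ a \emph{chart}.

\begin{lemma}\label{basechange}
\begin{itemize}
\item[i.] A sequence $0 \to M' \to M \to M'' \to 0$ in $\Mod(\RR_K(\fS))$ is exact if and only if it is so over $\RR$.
\item[ii.] For $M, M'$ in $\Mod(\RR_K(\fB))$, the space $\Hom(M,M')$ is finite dimensional, and we have $\Hom(M_{\Cp},M'_{\Cp}) = \Cp \otimes_K \Hom(M,M')$.
\end{itemize}
\end{lemma}
\begin{proof}
The $K$-Banach space $\Cp$ is of countable type, so it has a Schauder basis $(c_i)$ (\cite{PGS} Cor.\ 2.3.9). Its coordinate functionals $\mu_i$ extend to $\RR_K(\fS)$-linear maps $\RR \to \RR_K(\fS)$ which commute with $\varphi$ and $\Gamma$. In particular $\RR_K(\fS)$ is a direct summand of $\RR$.

i. An exact sequence of projective modules splits, so it stays exact. Conversely, left exactness descends by taking invariants. A cokernel which vanishes over $\RR$ is zero by the preceding remark.

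ii. Using the internal Hom, it suffices to consider $H := M^{\varphi=1,\Gamma=1}$. This space is killed by $\nabla(1)$. The field of constants of this derivation in the fraction field of $\RR_K(\fB)$ is $K$, so $\dim_K H \leq \operatorname{rank} M$. Write $M$ as a direct summand of a free module, so that its elements are tuples of Laurent series. Then $\Cp \otimes_K H$ embeds in $M_{\Cp}$ and is closed for coefficientwise convergence. An invariant $y \in M_{\Cp}$ equals $\sum_i c_i \mu_i(y)$ with $\mu_i(y) \in H$, and hence lies in $\Cp \otimes_K H$.
\end{proof}

\subsection{The operator $\Theta$}

Let $\varepsilon := 1 \otimes 1 - \sum_i t_i \otimes t_i^* \in L \otimes_{\Qp} L$. Under the isomorphism $\Cp \otimes_{\Qp} L = \prod_{\sigma : L \to \Cp} \Cp$ its component $\varepsilon_\sigma$ is $0$ for $\sigma = \id$ and $1$ otherwise. For $M$ in $\Mod(\RR_K(\fS))$ we extend $\nabla$ linearly to $K \otimes_{\Qp} L$. Then $\Theta = \Theta_M = \nabla(\varepsilon)$.

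\begin{lemma}\label{theta}
The map $\Theta_M$ is an endomorphism of the $\pg$-module $M$, and its characteristic polynomial has coefficients in $K$. It commutes with all continuous $L$-linear $\Gamma$-equivariant maps between $\pg$-modules, and $\Theta_{M \otimes M'} = \Theta_M \otimes 1 + 1 \otimes \Theta_{M'}$.
\end{lemma}
\begin{proof}
The last two assertions hold for each $\nabla(a)$. Since $\sum_i t_i t_i^* = 1$, we have $\Theta = 0$ on $\RR_K(\fS)$. By the Leibniz rule $\Theta_M$ is then $\RR_K(\fS)$-linear. As it commutes with $\Gamma$, the coefficients of its characteristic polynomial are $\Gamma$-invariant. They are therefore killed by $\nabla(1)$, and so lie in $\Cp \cap \RR_K(\fS) = K$.
\end{proof}

We write $\Theta = \Theta_s + \Theta_{nil}$ for the Jordan decomposition in the finite $K$-algebra $K[\Theta]$. A subgroup $H \subseteq G_L$ is \emph{small} for $M$ if $|x\ell(g)| < p^{-1/(p-1)}$ for all $g \in H$ and all eigenvalues $x$ of $\Theta$. In this case we have the homomorphism
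\[ H \longrightarrow K[\Theta]^\times, \qquad g \longmapsto \chi(g)^\Theta := \exp(\ell(g)\Theta) \ . \]

\subsection{Effective Galois actions}

Let $D$ be a $\pg$-module over $\RR$, let $H \subseteq G_K$ be an open subgroup, and put $K' := \Cp^H$.

\begin{definition}
An $\fS$-\emph{action} of $H$ on $D$ is an action which commutes with $\varphi$ and $\Gamma$ and in which each $g$ acts $g_{\fS}$-semilinearly. It is \emph{effective} if $D^H$ is a $\pg$-module over $\RR_{K'}(\fS)$ and $\RR \otimes D^H = D$.
\end{definition}

\begin{lemma}\label{effective}
\begin{itemize}
\item[i.] An $\fS$-action is effective as soon as $D = \RR \otimes N$ for a finitely generated projective $\RR_{K'}(\fS)$-module $N \subseteq D^H$. In this case $N = D^H$.
\item[ii.] The functor $N \mapsto N_{\Cp}$ is a tensor equivalence from $\Mod(\RR_{K'}(\fS))$ to the category of $\pg$-modules over $\RR$ with an effective $\fS$-action of $H$.
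\item[iii.] If $H' \subseteq H$ is open and normal, then an $\fS$-action is effective if and only if its restriction to $H'$ is.
\end{itemize}
\end{lemma}
\begin{proof}
i. By projectivity $D^H = \RR^H \otimes N = N$. Hence $N$ is stable under $\varphi$ and $\Gamma$. The action is continuous by Fact \ref{facts}.i. The linearization of $\varphi$ is bijective over $\RR$, and therefore on invariants. Assertion ii.\ follows from i., and iii.\ follows from i.\ and finite Galois descent.
\end{proof}

\begin{lemma}\label{period}
There is an $\omega \in \Cp \otimes_{\Qp} L$ such that
\[ (g-1)\omega = 1 \otimes \log \tau(g) - \ell(g)\varepsilon \]
for all $g$ in an open subgroup of $G_L$, acting through the factor $\Cp$.
\end{lemma}
\begin{proof}
Over the Galois closure of $L$, the character $\sigma \circ \chi_{LT}$ has Hodge-Tate weight $1$ for $\sigma = \id$ and $0$ otherwise (\cite{Se1}, appendix to Chap.\ III). Hence there are $u_\sigma \in \Cp^\times$ with $g(u_\sigma)/u_\sigma = \sigma(\tau(g))\chi(g)^{-\varepsilon_\sigma}$ on an open subgroup. Take $\omega := (\log u_\sigma)_\sigma$, with the convention $\log p = 0$.
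\end{proof}

The next result is the basis for everything that follows.

\begin{theorem}\label{key}
Suppose that $H$ is small for $D$. The formula
\begin{equation}\label{f:key}
g_{\fX} = \chi(g)^\Theta\, \tau(g)^{-1}\, g_{\fB}
\end{equation}
defines a bijection between $\fB$-actions and $\fX$-actions of $H$ on $D$. An action is effective if and only if the corresponding one is.
\end{theorem}
\begin{proof}
Semilinear maps are continuous (\cite{BSX} Remark 2.4.1). By Lemma \ref{theta}, any $\fS$-action therefore commutes with $\Theta$, and hence with all $\chi(g)^\Theta$. This gives the bijection. Suppose now that the $\fB$-action is effective, with invariants $M$, and choose $M_j$ as in Fact \ref{facts}.iii. The module $D_j := \OO_{\Cp}(\fB \setminus \fB_j) \otimes M_j$ is stable under both actions.

\textit{Step 1: Descent on a chart.} Let $(\fA,\fY)$ be a chart and put $P := \OO_{\Cp}(\fA) \otimes D_j$. Both actions extend to $P$. We have a $\Cp$-linear map $\nabla$ from $\Cp \otimes_{\Qp} L$ to commuting bounded operators on $P$, and $g_{\fB} \nabla(y) g_{\fB}^{-1} = \nabla(gy)$. Choose $\omega' \in \overline{L} \otimes_{\Qp} L$ so close to $\omega$ that $\nabla(\omega - \omega')$ has norm $< p^{-1/(p-1)}$ on $P$ and on $\OO_{\Cp}(\fA)$. Put
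\[ T := \exp \nabla(\omega - \omega') \ . \]
By the Leibniz rule, $T$ is an automorphism of the ring $\OO_{\Cp}(\fA)$ and a compatible semilinear automorphism of $P$. For $g$ in a sufficiently small open normal subgroup $H' \subseteq H$ which fixes $\omega'$, Lemma \ref{period} gives
\[ g_{\fB} T g_{\fB}^{-1} = T \exp \nabla((g-1)\omega) = T\, \tau(g)\, \chi(g)^{-\Theta} \ . \]
This says that
\begin{equation}\label{f:conj}
g_{\fX} T = T g_{\fB} \qquad \text{for } g \in H' \ ,
\end{equation}
both on $P$ and on $\OO_{\Cp}(\fA)$.

Put $K'' := \Cp^{H'}$. By \eqref{f:conj}, $T$ maps $\OO_{K''}(\fA)$ onto $\OO_{K''}(\fY)$. It also maps $\OO_{K''}(\fA) \otimes M_j$ onto the invariants of the $\fX$-action of $H'$ on $P$. These invariants therefore form a finitely generated projective $\OO_{K''}(\fY)$-module whose scalar extension is $P$. Let $Q(\fY)$ denote the invariants of the $\fX$-action of $H$. By finite Galois descent, $Q(\fY)$ is finitely generated projective over $\OO_{K'}(\fY)$, and $\OO_{\Cp}(\fY) \otimes Q(\fY) = P$.

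\textit{Step 2: Gluing.} If $\fY' \subseteq \fY$ belongs to a smaller chart, then
\[ Q(\fY') = (\OO_{\Cp}(\fY') \otimes Q(\fY))^H = \OO_{K'}(\fY') \otimes Q(\fY) \ . \]
So the $Q(\fY)$ define a vector bundle on $(\fX \setminus \fX_j)_{/K'}$. Its module of global sections $N_j \subseteq D_j$ is finitely generated projective. The map $\OO_{\Cp}(\fX \setminus \fX_j) \otimes N_j \to D_j$ is an isomorphism, since it is one on every chart. Lemma \ref{effective}.i, applied to $\RR_{K'}(\fX) \otimes N_j$, shows that the $\fX$-action is effective.

The converse is proved by the same argument, with $\fB$ and $\fX$ interchanged and with $T^{-1}$ in place of $T$.
\end{proof}

\section{The twisted equivalence}

\subsection{Twisted $\pg$-modules}

\begin{definition}\label{def:twisted}
A \emph{twisted} $\pg$-module over $\RR_K(\fB)$ of level $n$ is a $\pg$-module $M$ over $\RR_{K_n}(\fB)$ for which $G_n$ is small, together with a semilinear action $g \mapsto [g]$ of $G_K$ which commutes with $\varphi$ and $\Gamma$ and satisfies $[g] = \chi(g)^\Theta$ for $g \in G_n$.
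\end{definition}

The operators $[g]$ extend to a $\fB$-action of $G_K$ on $M_{\Cp}$. One recovers $M$ as the invariants of the operators $\chi(g)^{-\Theta}[g]$, for $g \in G_n$. Morphisms of twisted modules are therefore the same as morphisms over $\RR$ which commute with all $[g]$. In particular, scalar extension from level $n$ to level $n+1$ is fully faithful. We let $\Mod^{tw}(\RR_K(\fB))$ be the union of these categories. For $M$ in this category we put
\[ M_{\fX} := \{ y \in M_{\Cp} : \tau(g)^{-1}[g]y = y \text{ for all } g \in G_K \} \ . \]

\begin{theorem}\label{equiv}
The functor $M \mapsto M_{\fX}$ is a $K$-linear tensor equivalence
\[ \Mod^{tw}(\RR_K(\fB)) \simeq \Mod(\RR_K(\fX)) \ , \]
exact in both directions, and $(M_{\fX})_{\Cp} = M_{\Cp}$. A module $N$ over $\RR_K(\fX)$ comes from level $n$ whenever $G_n$ is small for $N$.
\end{theorem}
\begin{proof}
Let $M$ have level $n$. On $G_n$, the $\fX$-action $\tau(g)^{-1}[g]$ corresponds under \eqref{f:key} to the effective $\fB$-action with invariants $M$. By Thm.\ \ref{key} and Lemma \ref{effective}.iii it is effective on $G_K$. So $M_{\fX}$ is a $\pg$-module with $(M_{\fX})_{\Cp} = M_{\Cp}$. By Lemma \ref{effective}.ii and the above description of morphisms, the functor is fully faithful and commutes with tensor products.

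Let $N$ be given, with $G_n$ small for $N$, and put $[g] := \tau(g)g_{\fX}$ on $N_{\Cp}$. By Thm.\ \ref{key} the $\fB$-action $\chi(g)^{-\Theta}[g]$ of $G_n$ is effective. Its module of invariants $M$ is stable under all $[g]$, because $G_n$ is normal in $G_K$ and $\ell$ is invariant under conjugation. Thus $M$ is a twisted module of level $n$, and $M_{\fX} = N$. Exactness follows from Lemma \ref{basechange}.i.
\end{proof}

A twisted module of level $0$ is just a $\pg$-module over $\RR_K(\fB)$ for which $G_K$ is small.

\begin{corollary}\label{levelzero}
The full subcategories of $\Mod(\RR_K(\fB))$ and $\Mod(\RR_K(\fX))$ on which $\Theta$ has integral eigenvalues are canonically tensor equivalent. On the subcategories where $\Theta = 0$ the equivalence is $M \mapsto M_{\fX} = M_{\Cp}^{G_K,*}$.
\end{corollary}

\begin{proposition}\label{naive}
If $K/L$ is finite and $M$ is in $\Mod(\RR_K(\fB))$, then $\Theta$ kills $M_{\Cp}^{G_K,*}$.
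\end{proposition}
\begin{proof}
Let $G_n$ be small for $M$. Formula \eqref{f:key} defines an effective $\fX$-action of $G_n$ on $M_{\Cp}$; call its invariants $N$. Let $y$ be fixed by all $\tau(g)^{-1}g_{\fB}$. Then $g_{\fX}$ acts on the finite dimensional space $W := K_n[\Theta]y$ as $\chi(g)^\Theta$.

For large $j$, restriction to a chart embeds $W$ equivariantly in $\Cp \widehat{\otimes}_{K_n} P$, where $P := \OO_{K_n}(\fY) \otimes N_j$ has trivial action. Using a Schauder basis of $P$, we see that the $G_n$-equivariant $K_n$-linear maps $W \to \Cp$ separate points. Such a map is an invariant vector in $\Cp \otimes_{K_n} W^*$. It is therefore killed by the Sen operator (\cite{Sen} Thm.\ 6), which is the transpose of $-\Theta$. Hence $\Theta W = 0$.
\end{proof}

This proves parts (i) and (iii) of Theorem A.

\subsection{The cyclic algebras $\Delta_x$}\label{sec:cyclic}

Each of the categories $\Mod(\RR_K(\fS))$ is the direct sum of its subcategories $\Mod(\RR_K(\fS))_x$ of modules of weight $x$. These are $K(x)$-linear, with $x$ acting as $\Theta_s$.

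Fix $x$, an element $g_0 \in G_K$ with $\ell(G_K) = \Zp \ell(g_0)$, and an $n$ such that $|x\ell(g)| < p^{-1/(p-1)}$ on $G_n$. Put $m := [K_n:K]$ and
\[ \Delta_x := \bigoplus_{i=0}^{m-1} (K_n \otimes_K K(x))\, s^i \ , \qquad s b = (g_0 \otimes 1)(b)\, s \ , \qquad s^m = \exp(m\ell(g_0)x) \ . \]
This is a central simple $K(x)$-algebra whose degree $m$ is a power of $p$. The assertions below hold for any choice of $g_0$ and $n$.

\begin{proposition}\label{blocks}
The category $\Mod(\RR_K(\fX))_x$ is equivalent to the category of objects $M$ of $\Mod(\RR_K(\fB))_x$ equipped with a $K(x)$-algebra homomorphism $\Delta_x \to \End(M)$. If $N$ corresponds to $M$, then $\operatorname{rank} M = m \cdot \operatorname{rank} N$.
\end{proposition}
\begin{proof}
By Thm.\ \ref{equiv} the first category is that of twisted modules $M$ of level $n$ and weight $x$. Regard such an $M$ as a module over $\RR_K(\fB)$. The actions of $K_n$, of $K(x)$, and of $s := [g_0]\exp(-\ell(g_0)\Theta_{nil})$ satisfy the relations defining $\Delta_x$.

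Conversely, an action of $\Delta_x$ makes $M$ a module over $K_n \otimes_K \RR_K(\fB) = \RR_{K_n}(\fB)$. It is projective because $K_n/K$ is separable. For $g = g_0^i h$ with $h \in G_n$ put
\[ [g] := s^i \exp(\ell(h)x) \exp(\ell(g)\Theta_{nil}) \ . \]
The relation for $s^m$ shows that this is a well defined action, and it makes $M$ a twisted module. The two constructions are inverse to each other.
\end{proof}

\begin{lemma}\label{invariant}
\begin{itemize}
\item[i.] If $K/L$ is finite, then $\inv \Delta_x = -\Tr_{K(x)/\Qp}(x) \bmod \Zp$.
\item[ii.] If $p^\infty \nmid [K:L]$, then the order of $[\Delta_x] \in \Br(K)$ is unbounded as $x$ runs over $\Qp$.
\end{itemize}
\end{lemma}
\begin{proof}
i. The algebra $\Delta_x$ is the cyclic algebra attached to the unit $a := \exp(m\ell(g_0)x)$ and to the character $\psi := \ell/(m\ell(g_0)) \bmod \Zp$ of $G_{K(x)}$. Its invariant is $\psi(\operatorname{rec}(a))$ by \cite{Se2} XIV \S1. Since $\chi(\operatorname{rec}(a)) = N_{K(x)/\Qp}(a)^{-1}$, we have $\ell(\operatorname{rec}(a)) = -m\ell(g_0)\Tr_{K(x)/\Qp}(x)$.

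ii. There is a finite extension $F \subseteq K$ of $L$ with $[G_F:G_K]$ prime to $p$. Then $\ell(G_F) = \ell(G_K)$, so $\Delta_x$ is the scalar extension of the corresponding algebra over $F$. The latter has invariant $-[F:\Qp]x$, and the restriction maps $H^2(G_F,\mu_{p^k}) \to H^2(G_K,\mu_{p^k})$ are injective.
\end{proof}

The proof of Theorem A is now complete.

\subsection{\'Etale $\pg$-modules}\label{sec:etale}

In this section $K/L$ is finite. For a continuous character $\delta : L^\times \to K^\times$, let $\RR_K(\fS)(\delta)$ be the free module with one basis vector, on which $a \in o_L \setminus \{0\}$ acts by $\delta(a)$. Its degree is $v_p(\delta(\pi))$. The degree of a general module is that of its determinant.

\begin{fact}\label{factsB}
\begin{itemize}
\item[i.] A $\varphi$-module over $\RR_K(\fB)$ has a unique filtration by saturated submodules whose graded pieces are semistable of strictly increasing slopes. Tensor products of semistable modules are semistable. Semistable of slope $0$ is the same as \'etale \textup{(\cite{Ked} \S\S1.4--1.7)}.
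\item[ii.] There is a tensor equivalence $V \mapsto \mathbf{D}(V)$ from overconvergent $K$-linear representations of $G_L$ to \'etale $\pg$-modules over $\RR_K(\fB)$. Every character $\eta$ is overconvergent, and $\mathbf{D}(\eta) = \RR_K(\fB)(\delta)$ with $\eta = \delta \circ \chi_{LT}$ on inertia \textup{(\cite{FX} 1.5, 1.6, 1.8)}.
\item[iii.] Every $\pg$-module of rank one over $\RR_K(\fB)$ is some $\RR_K(\fB)(\delta)$ \textup{(\cite{FX} 1.9)}.
\end{itemize}
\end{fact}

The character in iii.\ is unique by ii. Overconvergence is admissibility with respect to a field of periods, so it passes to subquotients. Representations with finite image are overconvergent, since the integral Robba ring is henselian. We let $\Theta_V \in \End(V)$ correspond to $\Theta_{\mathbf{D}(V)}$, and use it to define the weight of $V$.

\begin{theorem}\label{free}
A $\pg$-module of rank one over $\RR_K(\fX)$ is isomorphic to $\RR_K(\fX)(\delta)$ for a unique continuous $\delta : L^\times \to K^\times$. Every $\pg$-module over $\RR_K(\fX)$ is free. The equivalence of Thm.\ \ref{equiv} preserves degrees.
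\end{theorem}
\begin{proof}
We first note that a module $M'$ over $\RR_K(\fB)$ with $M'_{\Cp} \cong \RR$ is trivial. Indeed, by Lemma \ref{basechange}.ii some morphism $\RR_K(\fB) \to M'$ becomes an isomorphism over $\RR$, and hence is one. In particular $\delta$ is determined by $\RR(\delta)$, which gives uniqueness.

Let $N = M_{\fX}$ have rank one, and write $M \cong \RR_{K_n}(\fB)(\delta)$. The operator $[g]$ identifies $M$ with its conjugate under $g$. Hence $g \circ \delta = \delta$, and $\delta$ has values in $K$. The module $N' := N \otimes \RR_K(\fX)(\delta^{-1})$ is trivial over $\RR$, so $\Theta_{N'} = 0$. By Cor.\ \ref{levelzero} we have $N' = M'_{\fX}$ with $M'$ as above. Thus $N \cong \RR_K(\fX)(\delta)$. Applied to determinants, this also shows that degrees are preserved.

Freeness now follows as in \cite{BSX} \S3.3. By \cite{BSX} Cor.\ 2.1.2 the ring $\RR_K(\fX)$ is a Pr\"ufer domain, over which $I \oplus J \cong \RR_K(\fX) \oplus IJ$ for invertible ideals $I,J$. A projective module $N$ of rank $r \geq 1$ is therefore isomorphic to $\RR_K(\fX)^{r-1} \oplus \det N$.
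\end{proof}

Following \cite{BSX}, we call a $\pg$-module over $\RR_K(\fX)$ \emph{\'etale} if its degree is $0$ and all its sub-$\pg$-modules have degree $\geq 0$.

\begin{lemma}\label{etale}
Let $M$ be a twisted module of level $n$. Then $M_{\fX}$ is \'etale if and only if $M$ is \'etale over $\RR_{K_n}(\fB)$, or equivalently over $\RR_K(\fB)$.
\end{lemma}
\begin{proof}
We may assume that the degree is $0$. Injectivity of a morphism can be tested over the domain $\RR$. So subobjects of $M_{\fX}$ correspond to twisted submodules of $M$, and they have the same degrees. If $M$ is \'etale, these degrees are $\geq 0$. If not, the first step of the slope filtration of $M$ has negative degree. By uniqueness it is stable under $\Gamma$ and all $[g]$, so it is a twisted submodule.

For the last equivalence, note that $K_n \otimes_K M$ is the sum of the Galois conjugates of $M$, and that by uniqueness the slope filtration commutes with $K_n \otimes_K -$.
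\end{proof}

\begin{proof}[Proof of Theorem C(i) and (ii)]
Part (i) is Thm.\ \ref{free}. The equivalence in (ii) follows from Prop.\ \ref{blocks}, Lemma \ref{etale}, and Fact \ref{factsB}.ii.

Let $W$ be an overconvergent representation of weight $x$ with an action of $\Delta_x$, and suppose that $W$ is simple as such. The isotypic components of its socle are $\Delta_x$-stable. Hence $W$ is a sum of copies of one irreducible representation $V$. Put $E_V := \End(V)$. Its center $Z$ contains $K(\Theta_V) = K(x)$. The functor $\Hom(V,-)$ identifies sums of copies of $V$ having an action of $\Delta_x$ with finitely generated modules over the central simple $Z$-algebra $\Delta_x \otimes_{K(x)} E_V^{op}$. This algebra has exactly one simple module, which gives the bijection. The endomorphism algebra of that module is Brauer equivalent to $\Delta_x^{op} \otimes_{K(x)} E_V$. By Lemma \ref{invariant}.i its invariant is
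\[ \inv_Z E_V + [Z:K(x)]\Tr_{K(x)/\Qp}(x) = \inv_Z E_V + \Tr_{Z/\Qp}(\Theta_V) \ . \qedhere \]
\end{proof}

\section{Untwisted equivalences}

\subsection{Splitting the twist}

To remove the twist we must extend the germs $g \mapsto \chi(g)^x$ to all of $G_K$, compatibly with addition in $x$ and with the Galois action. Let $Y$ be a discrete $G_K$-module. A \emph{cocycle on} $Y$ is a family of homomorphisms $b_g : Y \to \Kb^\times$, for $g \in G_K$, such that
\[ b_{gh}(y) = b_g(y) \cdot g(b_h(g^{-1}y)) \ . \]
It is \emph{smooth} if, for each $y$, we have $b_g(y) = 1$ for $g$ near $1$.

\begin{proposition}\label{cocycle}
If $p^\infty \mid [K:L]$, there is a cocycle $c$ on the additive group $\Kb$ such that, for each $x \in \Kb$, we have $c_g(x) = \exp(\ell(g)x)$ for $g$ near $1$.
\end{proposition}
\begin{proof}
Let $\mathcal{U}$ be the group of $1$-units of $\Kb$, and consider the exact sequence
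\begin{equation}\label{f:log}
0 \longrightarrow \mu_{p^\infty} \longrightarrow \mathcal{U} \xrightarrow{\ \log\ } \Kb \longrightarrow 0 \ .
\end{equation}
The maps $u \mapsto u^{\ell(g)}$ form a cocycle on $\mathcal{U}$, and $b^0_g(\zeta) := \zeta^{-\ell(g)}$ is a smooth cocycle on $\mu_{p^\infty}$. It suffices to extend $b^0$ to a smooth cocycle $b$ on $\mathcal{U}$. For then $c_g(\log u) := u^{\ell(g)} b_g(u)$ is well defined and has the required property.

We work in the category of discrete $G_K$-modules. Smooth cocycles on $Y$ correspond to extensions of $Y$ by $\Kb^\times$ together with a splitting as abelian groups; the action on $\Kb^\times \times Y$ is $g(a,y) = (g(a)b_g(gy),gy)$. Since $\Kb^\times$ is divisible, a splitting over a subgroup of $Y$ always extends to $Y$. So we have to lift the class $\xi \in \Ext^1(\mu_{p^\infty},\Kb^\times)$ of $b^0$ to $\Ext^1(\mathcal{U},\Kb^\times)$. The obstruction $\partial\xi \in \Ext^2(\Kb,\Kb^\times)$ is the Yoneda product of $\xi$ with the class of \eqref{f:log}.

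Let $H \subseteq G_K$ be open, and pull $\partial\xi$ back along any morphism $\ZZ[G_K/H] \to \Kb$. The result is the product of $\xi$ with an element of $H^1(H,\mu_{p^\infty})$. It is therefore an element of $p$-power order in $H^2(H,\Kb^\times)$. Our hypothesis implies that $\operatorname{cd}_p H \leq 1$ (\cite{NSW} Thm.\ 7.1.8), so this element is zero.

It remains to see that these pullbacks detect $\partial\xi$. The discrete $\QQ[G_K]$-module $\Kb$ is semisimple, and hence is a direct summand of a direct sum of modules $\QQ[G_K/H]$. Writing $\QQ = \bigcup_k \frac{1}{k!}\ZZ$ gives an exact sequence
\[ 0 \longrightarrow \bigoplus_k \ZZ[G_K/H] \longrightarrow \bigoplus_k \ZZ[G_K/H] \longrightarrow \QQ[G_K/H] \longrightarrow 0 \ . \]
By Hilbert 90 we have $\Ext^1(\ZZ[G_K/H],\Kb^\times) = 0$. So $\Ext^2(\QQ[G_K/H],\Kb^\times)$ injects into $\prod_k \Ext^2(\ZZ[G_K/H],\Kb^\times)$. It follows that $\partial\xi = 0$.
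\end{proof}

\begin{proof}[Proof of (i) $\Rightarrow$ (ii) in Theorem B]
Let $M$ be in $\Mod(\RR_K(\fB))$. Let $c_g(\Theta_s)$ be the automorphism of $M_{\Cp}$ which acts by $c_g(x)$ on the $x$-eigenspace of $\Theta_s$. The operator $g_{\fB}$ carries this eigenspace to the $g(x)$-eigenspace. The cocycle relation therefore shows that
\[ g_{\fX} := c_g(\Theta_s) \exp(\ell(g)\Theta_{nil})\, \tau(g)^{-1} g_{\fB} \]
is an $\fX$-action of $G_K$. On an open subgroup it is given by \eqref{f:key}, so it is effective. Read backwards, the same formula turns an effective $\fX$-action into an effective $\fB$-action.

Morphisms commute with $\Theta$, so Lemma \ref{effective}.ii yields an equivalence which commutes with scalar extension to $\RR$. It respects tensor products because $c_g(x+y) = c_g(x)c_g(y)$. For $\Theta = 0$ it is the functor of Cor.\ \ref{levelzero}.
\end{proof}

Clearly (ii) implies (iii) and (iv). The rest of the paper is devoted to the converse implications.

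\subsection{Finite \'etale algebras}

Let $\FEt_K(\fS)$ be the category of commutative unital algebra objects in $\Mod(\RR_K(\fS))$ whose trace form is perfect. It depends only on the tensor structure. The underlying ring of such an object is finite \'etale over $\RR_K(\fS)$. On it $\Theta$ is an $\RR_K(\fS)$-linear derivation, so $\Theta = 0$. By Cor.\ \ref{levelzero} the functor $A \mapsto A_{\fX}$ is thus an equivalence $\FEt_K(\fB) \simeq \FEt_K(\fX)$.

A finite $G_L$-set $S$ gives the object $A(S) := \RR_K(\fB) \otimes_{\RR_L(\fB)} \mathbf{D}(\Maps(S,L))$. A finite $G_K$-set, that is a finite \'etale $K$-algebra $K'$, gives the \emph{constant} object $K' \otimes_K \RR_K(\fB)$.

\begin{proposition}\label{pi1}
These two constructions extend to an anti-equivalence between finite continuous $G_L \times G_K$-sets and $\FEt_K(\fB)$.
\end{proposition}
\begin{proof}
\textit{Step 1: $K/L$ is finite.} An object $A$ is self-dual, so it has degree $0$. Suppose that it is not an \'etale $\varphi$-module. The first step $A_1$ of its slope filtration then has slope $\lambda < 0$. The module $A_1 \otimes A_1$ is semistable of slope $2\lambda < \lambda$, so the multiplication map $A_1 \otimes A_1 \to A$ vanishes. This is impossible, since $A$ is reduced.

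By Fact \ref{factsB}.ii we therefore have $A = \mathbf{D}(V)$ for a finite \'etale $K$-algebra $V$ with a continuous action of $G_L$. Conversely, any such action has finite image and so is overconvergent. These $V$ correspond to finite $G_L \times G_K$-sets, compatibly with finite extensions of $K$.

\textit{Step 2: $K$ is arbitrary.} Let $F$ run over the finite extensions of $L$ in $K$. Since $G_K = \bigcap G_F$, it suffices to show that $\FEt_K(\fB)$ is the filtered colimit of the $\FEt_F(\fB)$.

Fix $r \in p^{\QQ}$ so close to $1$ that $|[\pi](z)| = |z|^q$ for $r \leq |z| < 1$. Let $\mathcal{C}_K(r)$ be the category of finite \'etale algebras $\mathcal{A}$ on the annulus $r \leq |z| < 1$ over $K$, together with an isomorphism $\varphi^*\mathcal{A} \cong \mathcal{A}$ over $r^{1/q} \leq |z| < 1$. Such an object amounts to a finite \'etale algebra on $r \leq |z| \leq r^{1/q}$ with such an isomorphism over $|z| = r^{1/q}$; one recovers $\mathcal{A}$ by gluing the successive pullbacks under $\varphi$.

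For a closed annulus $\fA$, the ring $\bigcup_F \OO_F(\fA)^\circ$ is henselian along $p$. Completing it and inverting $p$ gives $\OO_K(\fA)$. By \cite{GR} Prop.\ 5.4.53, the category of finite \'etale $\OO_K(\fA)$-algebras is therefore the colimit of those over the $\OO_F(\fA)$. Hence $\mathcal{C}_K(r)$ is the colimit of the $\mathcal{C}_F(r)$.

Every object and every morphism of $\FEt_K(\fB)$ is defined in $\mathcal{C}_K(r)$ for some $r$. So morphisms descend to some $F$. An object $A$ descends, as an algebra with $\varphi$, to some $A_0$ over $\RR_F(\fB)$. After enlarging $F$, the isomorphisms $\gamma^*\mathcal{A} \cong \mathcal{A}$ descend as well, for $\gamma$ in a finite set of topological generators of $\Gamma$. By Fact \ref{facts}.i, $A_0$ is closed in $A$ and has the induced topology. It is therefore stable under $\Gamma$, and the action on it is continuous.
\end{proof}

We shall use twice that $G_L$ has trivial center. Indeed, a central element acts trivially on $E^\times \subseteq G_E^{ab}$ for every finite Galois extension $E/L$.

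\begin{corollary}\label{rigid}
Let $\Psi : \Mod(\RR_K(\fB)) \to \Mod(\RR_K(\fX))$ be a $K$-linear tensor equivalence. There is a continuous automorphism $f$ of $G_L$ such that $\Psi(A(S)) \cong A(f^*S)_{\fX}$, as algebra objects, for every finite $G_L$-set $S$.
\end{corollary}
\begin{proof}
Composing $\Psi$ with the inverse of $A \mapsto A_{\fX}$ gives an autoequivalence of $\FEt_K(\fB)$. By $K$-linearity it is isomorphic to the identity on constant objects. By Prop.\ \ref{pi1} and Galois theory, it is given by pullback along an automorphism $\theta$ of $G_L \times G_K$. After modifying $\theta$ by an inner automorphism we have $\mathrm{pr}_2 \circ \theta = \mathrm{pr}_2$. Then $\theta$ restricts to an automorphism $f$ of $G_L$. For $g \in G_K$ the element $\mathrm{pr}_1(\theta(1,g))$ commutes with $f(G_L) = G_L$, and so is trivial. Thus $\theta = f \times \id$.
\end{proof}

\subsection{The obstruction}

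From now on we assume that $L \neq \Qp$. Let $\lambda : G_L \to L$ be a continuous additive character. By class field theory, its restriction to inertia is $\lambda_1 \circ \log \chi_{LT}$ for a unique $\Qp$-linear map $\lambda_1 : L \to L$. Put
\[ w(\lambda) := \lambda_1(1) - \sum_i t_i \lambda_1(t_i^*) \in L \ . \]

\begin{lemma}\label{weights}
Let $\alpha : G_L \to \Gamma$ be any continuous surjective homomorphism and let $x \in L$. There is a $\lambda$ which factors through $\alpha$ and satisfies $w(\lambda) = x$.
\end{lemma}
\begin{proof}
The $\Qp$-valued additive characters which factor through $\alpha$ form a space of dimension $d \geq 2$, so one of them is ramified. For this one we have $\lambda_1 = \Tr_{L/\Qp}(y\,\cdot)$ with $y \neq 0$, and $w(\lambda) = \Tr_{L/\Qp}(y) - y$. If this were zero, we would have $y \in \Qp$ and $(d-1)y = 0$. So it is nonzero, and we conclude because $w$ is $L$-linear.
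\end{proof}

Let $E/L$ be a finite Galois extension with $\lambda(G_E) \subseteq p^2 o_L$, and let $\rho$ be an $L$-linear representation of $G_E$ with finite image. Put $V(\lambda,\rho) := \Ind_{G_E}^{G_L}(\rho \otimes \exp\lambda)$.

\begin{lemma}\label{induced}
The representation $V(\lambda,\rho)$ is overconvergent, and $\Theta$ acts on it as the scalar $w(\lambda)$.
\end{lemma}
\begin{proof}
The group $\lambda(G_E)$ has finite index in $\lambda(G_L)$. So $\exp\lambda$ extends to a continuous character $\eta : G_L \to F^\times$ with $F/L$ finite, and $\log\eta = \lambda$. Then $F \otimes_L V(\lambda,\rho) = \eta \otimes \Ind\rho$, and both factors are overconvergent. By Fact \ref{factsB}.ii we have $\Theta_\eta = w(\lambda)$. The representation $\Ind\rho$ is a direct summand of some $\Maps(S,L)$, on which $\Theta = 0$.
\end{proof}

We write $M(\lambda,\rho) := \RR_K(\fB) \otimes_{\RR_L(\fB)} \mathbf{D}(V(\lambda,\rho))$. Recall that the modules over a central simple algebra of degree $m$ and index $i$ have dimension divisible by $mi$, and that the order of its Brauer class divides $i$.

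\begin{proof}[Proof of (iv) $\Rightarrow$ (i) in Theorem B]
Suppose that $p^\infty \nmid [K:L]$. By Lemmas \ref{invariant}.ii and \ref{weights}, we can choose $x \in \Qp$ such that $[\Delta_x]$ has order $> (p-1)^2$, and $\lambda$ with $w(\lambda) = x$. Choose $E$ as above with $\nu := [E:\Qp]$ large.

The space $H^1(G_E,\ZZ/p)$ has dimension $\geq \nu + 1$. For $1 \neq \sigma \in \Gal(E/L)$, inflation-restriction bounds the dimension of its $\sigma$-invariants by
\[ \dim H^1(G_{E^\sigma},\ZZ/p) + \dim H^2(\langle\sigma\rangle,\ZZ/p) \leq \nu/2 + 3 \ . \]
For large $\nu$ we have $\nu p^{\nu/2+3} < p^{\nu+1}$. So there is a character $\psi : G_E \to \mu_p$ whose stabilizer in $\Gal(E/L)$ is trivial. Let $\rho$ be $L(\mu_p)(\psi)$, viewed over $L$. By Mackey's criterion, $L(\mu_p) \otimes_L V(\lambda,\rho)$ is a sum of at most $p-1$ absolutely irreducible representations. Put $M := M(\lambda,\rho)$. Lemma \ref{basechange}.ii gives
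\[ 1 \leq r := \dim_{\Cp} \End(M_{\Cp}) = \dim_L \End(V(\lambda,\rho)) \leq (p-1)^2 \ . \]

Suppose that $M_{\Cp} \cong N_{\Cp}$ for some $N$ over $\RR_K(\fX)$. Then $\Theta_N = x$. Let $M'$ be the corresponding twisted module of level $n$, so that $M'_{\Cp} \cong M_{\Cp}$. By Lemma \ref{basechange}.ii, the space of morphisms of $\pg$-modules
\[ \Hom_{\RR_K(\fB)}(M,M') = \Hom_{\RR_{K_n}(\fB)}(K_n \otimes_K M,M') \]
has dimension $r$ over $K_n$, and hence dimension $mr$ over $K$. By Prop.\ \ref{blocks} it is a $\Delta_x$-module. So the index of $\Delta_x$ divides $r$, which contradicts the choice of $x$.
\end{proof}

For the two remaining assertions we use the following object.

\begin{lemma}\label{test}
Let $\lambda$ and $E$ be as above, and put $x := w(\lambda)$. There is an object $N$ of $\Mod(\RR_K(\fX))$ of rank $m[E:L]$ with commuting actions of the algebra object $A(G_L/G_E)_{\fX}$ and of the $K$-algebra $\Delta_x^{op}$. If $K/L$ is finite, then $N$ is \'etale.
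\end{lemma}
\begin{proof}
The representation $V(\lambda,1)$ is a module over the algebra $\Ind 1 = \Maps(G_L/G_E,L)$. So $M(\lambda,1)$ is an $A(G_L/G_E)$-module. It has rank $[E:L]$ over $\RR_K(\fB)$ and weight $x$. Let $N$ correspond under Prop.\ \ref{blocks} to $\Delta_x \otimes_K M(\lambda,1)$ with its left action of $\Delta_x$. Right multiplication by $\Delta_x$ and the action of $A(G_L/G_E)$ commute with this action and with each other. They pass to $N$ by Thm.\ \ref{equiv}. The last claim follows from Lemma \ref{etale}.
\end{proof}

\begin{proof}[Proof of (iii) $\Rightarrow$ (i) in Theorem B]
Let $\Psi$ and $f$ be as in Cor.\ \ref{rigid}, and suppose that $p^\infty \nmid [K:L]$. Choose $x \in \Qp$ such that $\Delta_x$ is not split. Put $\alpha := \chi_{LT} \circ f$, and choose $\lambda$ as in Lemma \ref{weights}. Let $U \subseteq \Gamma$ be an open subgroup, so small that $G_E := \alpha^{-1}(U)$ satisfies $\lambda(G_E) \subseteq p^2 o_L$.

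Let $G_L$ act on $S := \Gamma/U$ through $\chi_{LT}$. Then $f^*S = G_L/G_E$, so $\Psi(A(S)) \cong A(G_L/G_E)_{\fX}$. Take $N$ as in Lemma \ref{test}. A tensor equivalence preserves ranks, since these are categorical dimensions. So $\Psi^{-1}(N)$ has rank $m|S|$, and it carries commuting actions of $A(S)$ and $\Delta_x^{op}$.

The kernel of $\chi_{LT}$ acts trivially on $S$. As a ring, $A(S)$ is therefore $\Maps(S,\RR_K(\fB))$. Its idempotents cut the module underlying $\Psi^{-1}(N)$ into $|S|$ summands, each stable under $\Delta_x^{op}$. One of them is a nonzero projective $\RR_K(\fB)$-module of rank $\leq m$. This module and the action on it are defined over some $\OO_K(\fB \setminus \fB_j)$.

The annulus $\fB \setminus \fB_j$ has a point over a finite extension $K'/K$ of degree prime to $p$. Indeed, for large $k$ prime to $p$ it contains all roots of $X^k - \pi$, and this polynomial has an irreducible factor over $K$ of degree prime to $p$. The fiber at such a point is a nonzero $K' \otimes_K \Delta_x^{op}$-module of dimension $\leq m$ over $K'$. Hence $K'$ splits $\Delta_x$. But the order of $[\Delta_x]$ is a power of $p$, so $\Delta_x$ is already split over $K$, a contradiction.
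\end{proof}

This completes the proof of Theorem B.

\begin{proof}[Proof of Theorem C(iii)]
Let $\Phi$ be such a functor, with values in the representations of a group $G$. Let $Q$ be a finite quotient of $G_L$. Right translations make $A(Q)_{\fX}$ a $Q$-Galois algebra object, and it is \'etale by Lemma \ref{etale}. So $B_Q := \Phi(A(Q)_{\fX})$ is a $Q$-Galois $K$-algebra with a commuting action of $G$. The set $\Sigma_Q$ of its $\Kb$-points is a $Q$-torsor with a commuting action of $G \times G_K$. Choosing a point of the $G_L$-torsor $\varprojlim_Q \Sigma_Q$, we obtain a homomorphism $G \times G_K \to G_L$.

Full faithfulness gives $B_Q^G = \Maps(Q,K)^{G_L} = K$. Hence $G$ acts transitively on each $\Sigma_Q$, and has dense image in $G_L$. The image of $G_K$ is then central, and so trivial. It follows that each $B_Q$ is a product of copies of $K$.

Now choose $x \in \Qp$ such that $\Delta_x$ is not split, $\lambda$ with $w(\lambda) = x$, and $E$ and $N$ as in Lemma \ref{test}. Put $Q := \Gal(E/L)$. The space $\Phi(N)$ has dimension $m|Q|$ and carries commuting actions of $B_Q \cong K^{|Q|}$ and $\Delta_x^{op}$. Some idempotent of $B_Q$ cuts out a nonzero $\Delta_x^{op}$-module of dimension $\leq m$. This forces $\Delta_x$ to be split, a contradiction.
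\end{proof}

\end{document}
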